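\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\seq}{\subseteq}
\newcommand{\Span}[1]{\langle #1\rangle}
\renewcommand{\vec}[1]{\mathbf{#1}}

\title{On the Containment Problem for Linear Sets\\ of Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simon proved that containment of linear sets is $\log$-hard in $\Pi_2^p$
in dimension~$1$, and that it can be decided in polynomial time if the
numbers are, in addition, written in unary. We prove matching quantitative
versions of these two theorems for every fixed dimension $m$. Our hardness
reduction stores $u$ universally quantified variables in numbers of only
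about $2u/m^2$ bits. Our algorithm decides containment in time
$\Delta^{m^2/2+O(m)}$, where $\Delta$ bounds the numbers in the input. For
$m\ge4$, any exponent below $(m-3)^2/2$ would give an exponential speed-up
for CNF-satisfiability with clauses of unbounded length. The algorithm rests
on a bound on the number of local patterns of a linear set. In this bound,
the leading term $m^2/2$ is optimal unconditionally.
\end{abstract}

\section{Introduction}

A linear set consists of a constant vector plus all non-negative integer
combinations of finitely many periods. We study the cost of deciding whether
one such set is contained in another.

For finite unions of linear sets, Huynh~\cite{H82} showed that this question
is $\log$-complete in $\Pi_2^p$. Chistikov, Haase and Halfon~\cite{CHH18}
obtained hardness for single linear sets of variable dimension.
Simon~\cite{Si18} brought the dimension down to $1$, and he gave a
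polynomial-time algorithm for dimension $1$ and unary encoding. Hardness in
dimension $1$ holds even if the first set has the single period $1$. This is
Matsubara's theorem on the Frobenius problem~\cite{M16}, whose proof has
recently been clarified by Rothvoss~\cite{R26}.

In fixed dimension, then, hardness comes from the size of the numbers, and
one would like to know how large they have to be. The one-dimensional
reductions spend at least one digit on each universal variable. Distributing
the digits over $m$ components would save a factor of $m$. We show that a
factor of about $m^2/2$ can be saved, and we give an algorithm that meets
this bound:
\begin{enumerate}
\item
For every $m\ge1$, there is a logspace reduction from
$\forall\exists$-sentences to the $m$-dimensional containment problem in
which each universal variable contributes $\lambda_m+o(1)$ bits to the length
of the numbers, where $\lambda_m\sim2/m^2$. The remaining contribution is of
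lower order if the sentence is a disjunction of short formulas
(Theorem~\ref{th:reduction}). Simon's hardness theorem follows from the case
$m=1$.
\item
Instances of dimension $m$ with entries at most $\Delta$ can be decided in
time $\Delta^{m^2/2+O(m)}$, whatever the number of periods
(Theorem~\ref{th:algorithm}).
\item
Consequently, the optimal exponent for unary inputs is $m^2/2+O(m)$, unless
CNF-satisfiability with clauses of unbounded length admits an exponential
speed-up (Corollary~\ref{cor:exponent}).
\end{enumerate}
The analysis of the algorithm uses two combinatorial results:
\begin{itemize}
\item
Within the relevant range, a linear set shows only $\Delta^{m^2/2+O(m)}$
different patterns in a window of side length roughly $\Delta$
(Theorem~\ref{th:patterns}). The term $m^2/2$ cannot be improved
(Corollary~\ref{cor:patterns}).
\item
In a sumset with slightly more than $\Delta^{m/2}$ summands, every point of
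a window has a representation that makes heavy use of one of just two fixed
summands (Lemma~\ref{lem:two}).
\end{itemize}

The closest algorithmic result is due to Bach, Eisenbrand, Rothvoss and
Weismantel~\cite{BERW25}. They decide in time $(m\Delta)^{O(m^2)}$ whether
all integer points of a convex set belong to a given integer cone, and they
point to a conditional lower bound of $(m\Delta)^{\Omega(m)}$ inherited
from~\cite{KPW20}. See also~\cite{CH16} for general bounds on Boolean
operations with semilinear sets. For the containment problem, a bound of the
form $\Delta^{O(m^2)}$ already follows from a search through all small
candidates for a counterexample. What is new in our algorithm is the
constant $1/2$.

Section~\ref{sec:facts} collects definitions and tools. The reduction, the
algorithm and their consequences are found in Section~\ref{sec:main}. The
bound on the number of patterns is proved in Section~\ref{sec:patterns}, and
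Section~\ref{sec:open} lists what remains open.

\section{Definitions, Notations and Facts}\label{sec:facts}

The dimension $m$ is fixed throughout. The notation $O(m)$ hides an absolute
constant. All other asymptotic notation may depend on $m$. We write
$[n]=\{1,\ldots,n\}$, logarithms are binary unless a base is shown, and
$\|\cdot\|$ is the maximum norm. Inequalities, minima and rounding of vectors
are understood componentwise.

\subsection{Quantified Boolean Formulas}

\begin{definition}
Let $u\ge2$ and $t,s\ge1$. A \emph{$(u,t,s)$-sentence} has the form
\[
\Phi\;=\;\forall\xi_1\ldots\forall\xi_u:\
\bigvee_{\tau=1}^t\exists\eta:\ \varphi_\tau(\xi,\eta)\enspace,
\]
where $\xi$ and $\eta$ are tuples of Boolean variables, each $\varphi_\tau$
is a non-empty conjunction of clauses with at most three literals, and $s$
is the largest number of clauses in any $\varphi_\tau$.
\end{definition}

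Deciding the truth of such a sentence is $\log$-hard in $\Pi_2^p$ already for
$t=1$~\cite{St77}. At the other extreme, consider a CNF-formula with $u$
variables and $t$ clauses of maximum length $s$. Its unsatisfiability is
expressed by a $(u,t,s)$-sentence: let $\varphi_\tau$ be the conjunction of
the negated literals of the $\tau$-th clause.

\subsection{Linear Sets and Canonical Representations}

For a finite set $A$ of integer vectors and $\vec z\in\N^A$, let
$A\vec z=\sum_{\vec a\in A}z_{\vec a}\vec a$. We put
$\Span A=\{A\vec z:\vec z\in\N^A\}$ and $L(\vec c,A)=\vec c+\Span A$. An
instance of the \emph{containment problem} consists of
$\vec c,\vec d\in\N^m$ and finite sets $P,Q\subset\N^m$. The question is
whether $L(\vec c,P)\seq L(\vec d,Q)$.

The integer $\Delta$ denotes an upper bound on all entries of the instance.
Since it may be increased, \emph{we always assume that $\Delta$ is
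sufficiently large in terms of $m$}. We set
\[
\sigma=\lceil3(m+1)\log\Delta\rceil\enspace.
\]

Fix an order on $A$. A vector $\vec z\in\N^A$ is \emph{canonical} if it is
lexicographically smallest among the vectors in $\N^A$ with the same sum
$A\vec z$. Each point of $\Span A$ has exactly one canonical representation.
The next lemma is a standard variant of the sparsity bound of Eisenbrand and
Shmonin~\cite{ES06}.

\begin{lemma}\label{lem:canonical}
Let $A$ consist of integer vectors of dimension at most $m+1$ and norm at
most $\Delta^2$. If $\vec z$ is canonical, then so is every
$\vec y\in\N^A$ with $\vec y\le\vec z$. Moreover, $\vec z$ has at most
$\sigma$ non-zero components.
\end{lemma}

\begin{proof}
If $\vec y'$ is lexicographically smaller than $\vec y$ and has the same sum,
then $\vec z-\vec y+\vec y'$ shows that $\vec z$ is not canonical. This
proves the first assertion. In particular, distinct vectors below $\vec z$
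have distinct sums. Thus $\sigma+1$ non-zero components would give
$2^{\sigma+1}\le(2(\sigma+1)\Delta^2+1)^{m+1}\le\Delta^{3(m+1)}$, contrary to
the choice of $\sigma$.
\end{proof}

\subsection{Patterns}

\begin{definition}
Let $R=2\sigma\Delta+2$, and let
$\Omega=\{\vec w\in\Z^m:\|\vec w\|\le R\}$ be the \emph{window}. The
\emph{pattern} of $Q\seq\{0,\ldots,\Delta\}^m$ at $\vec b\in\N^m$ is
\[
X_Q(\vec b)=\{\vec w\in\Omega:\ \vec b+\vec w\in\Span Q\}\enspace.
\]
\end{definition}

Note that $R\le\Delta^2$ and $|\Omega|\le\Delta^{2m}$. The following lemma is
a form of the halving idea of Jansen and Rohwedder~\cite{JR23}. Here and
later, sums may contain repeated elements.

\begin{lemma}\label{lem:split}
Let $h\ge2$, $\vec b\in\N^m$, $\vec r\in\{0,\ldots,h-1\}^m$ and
$\vec w\in\Omega$. Then $\vec w\in X_Q(h\vec b+\vec r)$ iff $\vec r+\vec w$
is a sum of $h$ elements of $X_Q(\vec b)$.
\end{lemma}

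\begin{proof}
The ``if'' part holds because $\Span Q$ is closed under addition.
Conversely, let $\vec z$ be the canonical representation of
$h\vec b+\vec r+\vec w$. Split it into $h$ vectors $\vec y\in\N^Q$ with
$\lfloor\vec z/h\rfloor\le\vec y\le\lceil\vec z/h\rceil$. By
Lemma~\ref{lem:canonical}, each of them satisfies
\[
\|Q\vec y-\vec b\|\le\|\vec r+\vec w\|/h+\sigma\Delta
\le1+R/2+\sigma\Delta=R\enspace.
\]
So the $h$ vectors $Q\vec y-\vec b$ lie in $X_Q(\vec b)$, and their sum is
$\vec r+\vec w$.
\end{proof}

Our main structural result is as follows. Section~\ref{sec:patterns} is
devoted to its proof.

\begin{theorem}\label{th:patterns}
Let $P,Q\seq\{0,\ldots,\Delta\}^m$. As $\vec b$ ranges over
$\{0,\ldots,\Delta^{2m+3}\}^m$, the pair $(X_P(\vec b),X_Q(\vec b))$ takes at
most $\Delta^{m^2/2+O(m)}$ values.
\end{theorem}

\subsection{Semi-Kernels}

A set of vertices in a directed graph is \emph{independent} if no arc joins
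two of them.

\begin{theorem}[Chv\'atal and Lov\'asz \cite{CL74}]\label{th:kernel}
Every finite loopless directed graph has an independent set from which every
vertex can be reached by a directed path with at most two arcs.
\end{theorem}

\section{Main Results}\label{sec:main}

We begin with the reduction. Let
\[
\lambda_m=\frac1{2(\lfloor m/2\rfloor-1)^2}\quad\mbox{for $m\ge4$,}
\qquad\lambda_m=\frac72\quad\mbox{for $m\le3$.}
\]

\begin{theorem}\label{th:reduction}
For every $m\ge1$, there is a logspace transformation that maps a
$(u,t,s)$-sentence $\Phi$ to $\vec c\in\N^m$ and $P,Q\subset\N^m$, written in
binary, such that $\Phi$ is true iff $L(\vec c,P)\seq L(\vec0,Q)$. Here
$|P|=O(1)$, $|Q|\le(uts)^{O(1)}$, and all entries are at most
\begin{equation}\label{eq:size}
2^{\lambda_mu}\cdot E\enspace,\quad\mbox{where }\
E=2^{O(u/\log u)}\,t^{O(1)}\,(us)^{O(s)}\enspace.
\end{equation}
In particular, the containment problem is $\log$-hard in $\Pi_2^p$ in every
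fixed dimension.
\end{theorem}

The idea is to store the universal assignment in a point of $L(\vec c,P)$
whose components are far larger than the periods. A representation of this
point must then use very many periods from $Q$. Two counters force all of
them to refer to the same formula $\varphi_\tau$. The counters share their
components with the assignment, so they cost no extra dimensions.

Several ingredients are known. The encoding by residues goes back to
Stockmeyer and Meyer~\cite{SM73}. Enforcing consistency through averages is
familiar from the use of Behrend's sets in~\cite{ABHS19}, and carries between
equations are used in~\cite{KPW20,JR23}. As in~\cite{Si18}, separate periods
take care of the points that encode nothing.

\begin{proof}
Until Stage~5, we assume $m\ge4$ and allow negative entries. Let
$k=\lfloor m/2\rfloor-1$. We work in dimension $2k+2\le m$.

\paragraph{Stage 1: Encoding of assignments.}
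Let $\ell=\lceil\log u\rceil$ and $J=\lceil u/(2k\ell)\rceil$. Let
$\pi_1,\ldots,\pi_J$ be the first $J$ primes above $2^\ell$. By Chebyshev's
estimates they are $O(2^\ell)=O(u)$. Hence
\[
M:=12s\,\pi_1\cdots\pi_J\le s\cdot2^{u/(2k)+O(u/\log u)}\enspace.
\]
Distribute the universal variables among \emph{blocks}
$(i,j)\in[2k]\times[J]$, at most $\ell$ to a block. A vector
$\vec x\in\Z^{2k}$ encodes the assignment $\xi(\vec x)$ in which the
variables of block $(i,j)$ receive the lowest bits of $x_i\bmod\pi_j$. We say
that $\vec x$ \emph{satisfies} $\varphi_\tau$ if
$\varphi_\tau(\xi(\vec x),\eta)$ holds for some $\eta$. By the Chinese
Remainder Theorem,
\begin{equation}\label{eq:truth}
\Phi\mbox{ is true}\iff\mbox{every }\vec x\in\{0,\ldots,M\}^{2k}
\mbox{ satisfies some }\varphi_\tau\enspace.
\end{equation}
Let $\mu_{\tau i}$ be the product of those $\pi_j$ for which a variable of
block $(i,j)$ occurs in $\varphi_\tau$. It has at most $3s$ factors, so
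$\mu_{\tau i}\le u^{O(s)}$. Put
$\Gamma_\tau=\prod_{i=1}^{2k}\mu_{\tau i}\Z$.

\paragraph{Stage 2: A knapsack instance for each $\varphi_\tau$.}
Fix $\tau\in[t]$. We adapt the textbook reduction from satisfiability to
subset sum. There are three kinds of \emph{slots}, each with a range of
values:
\begin{itemize}
\item each block $(i,j)$ with a variable in $\varphi_\tau$, with values
$0,\ldots,\pi_j-1$;
\item each existential variable of $\varphi_\tau$, with values $0,1$;
\item each clause of $\varphi_\tau$, with values $0,1,2$.
\end{itemize}
Let $\nu\le4s$ be the number of slots. We use numbers in base $3\nu+1$ that
have one leading digit, one digit for each slot, and one additional digit for
each clause.

Each slot together with one of its values gives an \emph{item} $(w,\vec v)$.
The \emph{weight} $w$ has leading digit $1$ and digit $1$ for this slot. For
a block or a variable, the additional digit of each clause is the number of
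its literals made true by the value. For a clause, its own additional digit
is the value. All other digits are $0$. The vector $\vec v\in\N^{2k}$ is
zero, with one exception: for block $(i,j)$ with value $a$, the component
$v_i$ is given by
\[
0\le v_i<\mu_{\tau i},\qquad v_i\equiv a\pmod{\pi_j},\qquad
v_i\equiv0\pmod{\mu_{\tau i}/\pi_j}\enspace.
\]
Let $W_\tau\le(us)^{O(s)}$ be the number with leading digit $\nu$, all slot
digits $1$, and all additional digits $3$.

\begin{description}
\item[Claim 1:]
Every multiset of items of total weight $W_\tau$ has exactly $\nu$ members.
A vector $\vec x$ satisfies $\varphi_\tau$ iff there is such a multiset whose
vectors sum to $\vec x$ modulo $\Gamma_\tau$.
\item[Proof of Claim 1:]
The leading digit allows at most $\nu$ items. Their digits are at most $3$,
so no carries occur. Hence the total weight is $W_\tau$ iff exactly one value
is chosen for every slot and, for every clause, its value plus the number of
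its true literals is $3$. Values for the blocks and variables can be
completed in this way iff they make all clauses true. Finally, the vectors
sum to $\vec x$ modulo $\Gamma_\tau$ iff each block slot $(i,j)$ has the
value $x_i\bmod\pi_j$.
\end{description}

\paragraph{Stage 3: Two counters.}
For $\tau=-1,0,1,\ldots,t$, define the \emph{tag}
\[
\vec g_\tau=(\tau+2,\ \tau(\tau+1))\enspace.
\]
The tags lie on a parabola, and their entries lie between $0$ and
$T:=(t+2)^2$. The tags $\vec g_{-1}=(1,0)$ and $\vec g_0=(2,0)$ are the only
ones with second component $0$. For $\tau\le0$ we put $\mu_{\tau i}=1$ and
$\Gamma_\tau=\Z^{2k}$.

Let $\rho$ be the least power of two with $\rho\ge T$ and $D:=\rho^k>TM$.
Then
\begin{equation}\label{eq:rho}
\rho\le2TM^{1/k}\enspace.
\end{equation}
For $\vec y\in\Z^k$ and $a\in\Z$, let
\[
\psi(\vec y,a)=(\rho y_1+a,\ \rho y_2-y_1,\ \ldots,\ \rho y_k-y_{k-1})
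\enspace.
\]
For $\vec x=(\vec y,\vec y')\in\Z^{2k}$ and $\vec a\in\Z^2$, let
$\Psi(\vec x,\vec a)=(\psi(\vec y,a_1),\psi(\vec y',a_2))$. For
$\vec a\in\N^2$, define the vector of carries
\[
\kappa(\vec a)=\bigl(\lfloor a_1/\rho\rfloor,\ldots,\lfloor a_1/\rho^k\rfloor,
\lfloor a_2/\rho\rfloor,\ldots,\lfloor a_2/\rho^k\rfloor\bigr)\enspace.
\]
The linear map $\Psi$ has two properties:
\begin{itemize}
\item[(A)] If $\Psi(\vec x,\vec a)=\vec0$ and $\|\vec a\|<D$, then
$\vec a=\vec0$ and $\vec x=\vec0$.
\item[(B)] For $\vec a\in\N^2$, the vector $\Psi(\kappa(\vec a),-\vec a)$ has
norm less than $\rho$ and depends only on $\vec a$ modulo $D$.
\end{itemize}
For (A), add up the components of $\psi(\vec y,a)$ with weights
$1,\rho,\ldots,\rho^{k-1}$. The result is $a+Dy_k$. So
$\psi(\vec y,a)=\vec0$ and $|a|<D$ imply $a=0$, and then
$y_1=\cdots=y_k=0$. For (B), observe that $-\Psi(\kappa(\vec a),-\vec a)$
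lists the $k$ lowest base-$\rho$ digits of $a_1$ and of $a_2$.

\paragraph{Stage 4: The linear sets.}
We abbreviate $(w,h,\Psi(\vec x,\vec a))\in\Z^{2k+2}$ by
$[w,h,\vec x,\vec a]$. Let $W=1+2\max_\tau W_\tau$ and
\[
\vec c=[W,0,\vec0,\vec0],\qquad
P=\{[0,1,\vec v,\vec0]:\vec v\in\{0,1\}^{2k}\}\enspace.
\]
Then
\begin{equation}\label{eq:left}
L(\vec c,P)=\{[W,h,\vec x,\vec0]:\ h\in\N,\ \vec x\in\{0,\ldots,h\}^{2k}\}
\enspace.
\end{equation}
The set $Q$ consists of two kinds of \emph{steps} and two kinds of
\emph{selectors}:
\begin{itemize}
\item
The \emph{plain steps} $[0,1,\vec v,\vec g_\tau]$, where $-1\le\tau\le t$,
$\vec v\in\Gamma_\tau$ and $|v_i|\le2\mu_{\tau i}$ for all $i$.
\item
The \emph{item steps} $[w,1,\vec v,\vec g_\tau]$, where $\tau\in[t]$ and
$(w,\vec v)$ is an item of $\varphi_\tau$.
\item
The selectors $\vec q_\tau=[W-W_\tau,0,\vec k_\tau,-M\vec g_\tau]$ for
$\tau\in[t]$. Here $\vec k_\tau\in\Gamma_\tau$ arises from
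$\kappa(M\vec g_\tau)$ by rounding the $i$-th component down to a multiple
of $\mu_{\tau i}$, for each $i$.
\item
The selectors $\vec f_a=[W,0,\kappa(a,0),-(a,0)]$ for $a\in\Theta$. Here
$\Theta$ consists of $0$, $M-1$, $2M+1$ and all powers of two below $D$ that
lie outside $[M,2M]$.
\end{itemize}
All members of $\Theta$ are less than $D$, and none lies in $[M,2M]$. Note
that any $\vec y\in\Gamma_\tau$ with $|y_i|\le2h\mu_{\tau i}$ for all $i$ is
a sum of exactly $h$ vectors $\vec v$ of the kind allowed in plain steps with
tag $\vec g_\tau$.

\begin{description}
\item[Claim 2:]
Every vector in~(\ref{eq:left}) with $h\ne M$ belongs to $\Span Q$.
\item[Claim 3:]
Let $\vec x\in\{0,\ldots,M\}^{2k}$ and $\vec b_{\vec x}=[W,M,\vec x,\vec0]$.
Every representation of $\vec b_{\vec x}$ over $Q$ uses some $\vec q_\tau$.
Moreover, $\vec b_{\vec x}-\vec q_\tau\in\Span Q$ iff $\vec x$ satisfies
$\varphi_\tau$.

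\item[Proof of Claim 2:]
We first find $a\in[h,2h]$ with $a\bmod D\in\Theta$. For $h=0$ take $a=0$.
Otherwise, pick a power of two in $[h,2h]$. If it lies outside $[M,2M]$, it
is a member of $\Theta$ or a multiple of $D$, and we take it as $a$. If it
lies in $[M,2M]$, then $a=M-1$ works for $h<M$, and $a=2M+1$ works for $h>M$.

By (B), the vector $[W,0,\kappa(a,0),-(a,0)]$ equals
$\vec f_{a\bmod D}\in Q$. Subtracting it from $[W,h,\vec x,\vec0]$ leaves
$[0,h,\vec x-\kappa(a,0),(a,0)]$. Since $\|\vec x-\kappa(a,0)\|\le2h$, this
is a sum of $2h-a$ plain steps with tag $(1,0)$ and $a-h$ plain steps with
tag $(2,0)$.

\item[Proof of Claim 3:]
Suppose that $\vec x$ satisfies $\varphi_\tau$. Subtract from
$\vec b_{\vec x}-\vec q_\tau$ the $\nu$ item steps supplied by Claim~1. What
remains is $[0,M-\nu,\vec y,(M-\nu)\vec g_\tau]$ with $\vec y\in\Gamma_\tau$.
The components of $\vec k_\tau$ lie in $[0,M]$ because $\rho\ge T$. As
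$M\ge3\nu$, we get
\[
|y_i|\le M+\nu\mu_{\tau i}\le2(M-\nu)\mu_{\tau i}\enspace.
\]
So the remainder is a sum of $M-\nu$ plain steps with tag $\vec g_\tau$.

Now write $\vec b_{\vec x}$ in any way as a sum of steps and selectors. By
the second component, there are exactly $M$ steps. There is at most one
selector, since selectors have first component above $W/2$ and no first
component is negative. Let $\vec g$ be the sum of the $M$ tags. Let
$-\vec a$ be the last argument of the selector, with $\vec a=\vec0$ if there
is none. Both $\vec g$ and $\vec a$ lie in $[0,D)^2$. By (A), we have
$\vec g=\vec a$, and the third arguments of the summands add up to $\vec x$.

The first component of $\vec g$ is positive, so there is a selector. If it
were $\vec f_a$, all tags would be $(1,0)$ or $(2,0)$. This would give
$a\in[M,2M]$, which is excluded. So the selector is some $\vec q_\tau$, and
the average of the tags is $\vec g_\tau$. By strict convexity of the
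parabola, all tags equal $\vec g_\tau$. Hence the items in the sum belong to
$\varphi_\tau$. Their total weight is $W_\tau$, and their vectors sum to
$\vec x$ modulo $\Gamma_\tau$. By Claim~1, $\vec x$ satisfies $\varphi_\tau$.
This applies in particular to a sum obtained by adding $\vec q_\tau$ to a
representation of $\vec b_{\vec x}-\vec q_\tau$.
\end{description}
By (\ref{eq:truth}), (\ref{eq:left}) and Claims~2 and~3, $\Phi$ is true iff
$L(\vec c,P)\seq\Span Q$.

\paragraph{Stage 5: Signs, sizes and small dimensions.}
We have $\|\Psi(\vec v,\vec a)\|\le(\rho+1)\|\vec v\|+\|\vec a\|$. Together
with (B) for the selectors, this shows that the largest absolute value $C$ of
an entry of $\vec c,P,Q$ is at most $\rho\,(us)^{O(s)}$. In each of these
vectors, the first two components $w,h$ are non-negative, and
$1\le w+h\le W+1$. Add $C(w+h)$ to each of the other components, and append a
zero if $m$ is odd. This map is linear and injective, so Claims~2 and~3
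remain valid. The entries are now non-negative and still at most
$\rho\,(us)^{O(s)}$. By~(\ref{eq:rho}) and the bound on $M$, we
obtain~(\ref{eq:size}).

For $m\le3$, take the instance of dimension $4$, with largest entry
$\Delta$. Let $H=4(M+1)\Delta+1$, and apply the linear map
\[
\alpha(\vec y)=H^3(y_1+y_2+y_3+y_4)+H^2y_1+Hy_2+y_3
\]
to $\vec c$, $P$ and $Q$. A valid containment stays valid. If $\Phi$ is
false, there is a point $\vec b=\vec b_{\vec x}$ outside $\Span Q$. It is the
sum of $\vec c$ and $M$ periods, so $\|\vec b\|_1<H$. If $\vec y\in\N^4$ has
$\alpha(\vec y)=\alpha(\vec b)$, then
$H^3\|\vec y\|_1\le\alpha(\vec b)<H^3(\|\vec b\|_1+1)$. Thus
$\|\vec y\|_1<H$, and comparing digits in base $H$ gives $\vec y=\vec b$.
Therefore $\alpha(\vec b)\notin\Span{\alpha(Q)}$. The new numbers are
$O(\Delta H^3)=O(\Delta^4M^3)$. Since $\Delta$ and $M$ are at most
$2^{u/2}E$, this gives~(\ref{eq:size}) with $\lambda_m=7/2$. For $m=2,3$ we
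append zeros.

Finally, $|P|=O(1)$, there are $O(t)$ plain steps and $O(uts)$ item steps,
and $|\Theta|=O(\log D)$. Every output number is obtained by a bounded
nesting of searches over polynomial ranges, iterated sums, iterated products
and divisions with remainder. These operations are computable in logarithmic
space~\cite{HAB02}.
\end{proof}

We turn to the algorithm. It builds up a possible counterexample bit by bit
and remembers only the two patterns around the current point.

\begin{theorem}\label{th:algorithm}
For every $m\ge1$, the containment problem for $m$-dimensional linear sets
with entries at most $\Delta$ can be solved deterministically in time
$\Delta^{m^2/2+O(m)}$.
\end{theorem}

\begin{proof}
If the containment holds, then $\vec c-\vec d+j\vec p\in\Span Q$ for all
$\vec p\in P$ and $j\ge1$. Dividing by $j$ and letting $j\to\infty$ shows that
$P$ lies in the real cone generated by $Q$. We test this by linear
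programming and answer ``no'' if it fails. Since $|P|,|Q|\le(\Delta+1)^m$,
this takes time $\Delta^{O(m)}$.

Suppose that the test succeeds. By Carath\'eodory's theorem and Cramer's
rule, each $\vec p\in P$ has a multiple $k_{\vec p}\vec p\in\Span Q$ with an
integer $1\le k_{\vec p}\le m!\,\Delta^m$. Call $\vec b\in\Span P$ a
\emph{witness} if $\vec c-\vec d+\vec b\notin\Span Q$. The containment fails
iff there is a witness. If a representation of a witness uses $\vec p$ at
least $k_{\vec p}$ times, then subtracting $k_{\vec p}\vec p$ gives a witness
again. So if there is a witness, there is one with
\[
\|\vec b\|\le(\Delta+1)^m\cdot m!\,\Delta^m\cdot\Delta\le\Delta^{2m+2}\enspace.
\]

Let $n$ be minimal with $2^n>\Delta^{2m+2}$. For $j=0,\ldots,n$, let
\[
\mathcal X_j=\{(X_P(\vec b),X_Q(\vec b)):\ \vec b\in\{0,\ldots,2^j-1\}^m\}
\enspace.
\]
The single member of $\mathcal X_0$ is computed by dynamic programming on
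$\{0,\ldots,R\}^m$. By Lemma~\ref{lem:split} with $h=2$, the pair at
$2\vec b+\vec r$ can be computed in time $\Delta^{O(m)}$ from
$\vec r\in\{0,1\}^m$ and the pair at $\vec b$, without knowing $\vec b$. We
obtain $\mathcal X_{j+1}$ by doing this for all $\vec r$ and all members of
$\mathcal X_j$, and removing duplicates by sorting. Since
$\vec c-\vec d\in\Omega$, a witness exists iff $\mathcal X_n$ contains a pair
$(X,X')$ with $\vec0\in X$ and $\vec c-\vec d\notin X'$.

There are $O(\log\Delta)$ rounds. By Theorem~\ref{th:patterns}, each
$\mathcal X_j$ has at most $\Delta^{m^2/2+O(m)}$ members. This gives the time
bound.
\end{proof}

The two theorems match in the following sense.

\begin{corollary}\label{cor:exponent}
Let $m\ge4$ and $e\ge1$. Suppose that the $m$-dimensional containment problem
can be solved in time $O(n^e)$ on unary inputs of length $n$. Then
satisfiability of CNF-formulas with $u$ variables and at most $2^{\sqrt u}$
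clauses of arbitrary length can be decided in time
$2^{(e\lambda_m+o(1))u}$.

Hence, unless the latter problem can be solved in time
$O(2^{(1-\varepsilon)u})$ for some $\varepsilon>0$, the infimum $e_m$ of the
achievable exponents satisfies
\[
\frac{(m-3)^2}2\ \le\ 2(\lfloor m/2\rfloor-1)^2\ \le\ e_m\ \le\
\frac{m^2}2+O(m)\enspace.
\]
\end{corollary}

\begin{proof}
We use Schuler's width reduction~\cite{Sch05}; see also~\cite{CIP06}. Let the
formula have $t$ clauses, none of which contains a variable twice. Put
$\gamma=e\lambda_m$ and $s=\lceil\gamma^{-1}\log(t+u)\rceil=O(\sqrt u)$. As
long as some clause has more than $s$ literals, we branch. In the first
branch, the clause is replaced by its first $s$ literals. In the second
branch, these $s$ literals are set to false. The formula is satisfiable iff
the formula at some leaf is.

A path takes the first branch at most $t$ times and the second at most $u$
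times. So at most $\binom{t+u}j$ leaves are reached by taking the second
branch exactly $j$ times. Such a leaf has $u-js$ variables and clauses of
length at most $s$. Apart from trivial cases, its unsatisfiability is
expressed by a sentence to which Theorem~\ref{th:reduction} applies, with
$E=2^{o(u)}$. We write the resulting instance in unary and solve it in time
$2^{\gamma(u-js)+o(u)}$. The total time is at most
\[
2^{\gamma u+o(u)}\sum_j\binom{t+u}j2^{-\gamma sj}
=2^{\gamma u+o(u)}(1+2^{-\gamma s})^{t+u}=2^{\gamma u+o(u)}\enspace.
\]
The upper bound on $e_m$ is Theorem~\ref{th:algorithm}.
\end{proof}

The assumption in the second part follows from the Strong Exponential Time
Hypothesis, but it asserts nothing about clauses of bounded length. We prefer
this weaker form because a refutation of the Exponential Time Hypothesis has
recently been claimed, as reported in~\cite[Appendix~B]{DRW26}. We have not
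examined that claim. The first part of the corollary needs no assumption, and
neither does the following lower bound for Theorem~\ref{th:patterns}.

\begin{corollary}\label{cor:patterns}
Let $m\ge4$. For infinitely many $\Delta$, there is a set
$Q\seq\{0,\ldots,\Delta\}^m$ with at least
$\Delta^{2(\lfloor m/2\rfloor-1)^2-o(1)}$ different patterns at points of
$\{0,\ldots,\Delta^{2m+3}\}^m$.
\end{corollary}

\begin{proof}
Apply the construction of Theorem~\ref{th:reduction} with $t=u$, $s=1$ and
$\varphi_\tau=\xi_\tau$. Let $\Delta=2^{(\lambda_m+o(1))u}$ be the
bound~(\ref{eq:size}). Then $M\le\Delta^{k+o(1)}$, so
$\|\vec b_{\vec x}\|\le(M+1)\Delta\le\Delta^{2m+3}$. By Claim~3, the vector
$-\vec q_\tau\in\Omega$ belongs to $X_Q(\vec b_{\vec x})$ iff $\xi(\vec x)$
sets $\xi_\tau$ to true. So the pattern determines $\xi(\vec x)$, and there
are at least $2^u$ patterns.
\end{proof}

\section{Proof of Theorem~\ref{th:patterns}}\label{sec:patterns}

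In this section, let
\[
K=\lceil\Delta^{(m+1)/2}\rceil\qquad\mbox{and}\qquad h=\Delta K\enspace.
\]
We will show that the pattern at $\vec b$ is determined by $\vec b\bmod h$
together with a code that takes only $\Delta^{O(m)}$ values. The main step is
the following lemma.

\begin{lemma}\label{lem:two}
Let $X\seq\Omega$. Let $V$ be a non-empty set of sums of $h$ elements of $X$,
and assume that $V$ lies in a translate of $\Omega$. Then there are
$\vec a_1,\vec a_2\in X$, not necessarily distinct, such that every
$\vec v\in V$ is a sum of $h$ elements of $X$ in which $\vec a_1$ or
$\vec a_2$ occurs at least $K$ times.
\end{lemma}

Fix $X$ and $V$ as in the lemma. A \emph{decomposition} of $\vec v\in V$ is a
vector $\vec z\in\N^X$ with
$\sum_{\vec a\in X}z_{\vec a}\,(1,\vec a)=(h,\vec v)$. A set $Y\seq X$
\emph{$N$-covers} $\vec v$ if some decomposition of $\vec v$ has
$z_{\vec a}\ge h/N$ for some $\vec a\in Y$. It $N$-covers a subset of $V$ if
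it $N$-covers each of its members.

We first show that a small cover can be shrunk to two elements. The proof
exchanges parts of decompositions by the pigeonhole principle, as in the
proximity theorem of Eisenbrand and Weismantel~\cite{EW20}. Here we mix three
solutions instead of two. This provides about $K^2/2$ mixtures, which is why
$K$ need only be slightly larger than $\sqrt{|\Omega|}$.

\begin{lemma}\label{lem:shrink}
Let $N$ be an integer with $\log^2\Delta\le N\le\Delta^{1/(20m)}$. Suppose
that $Y\seq X$ has at most $N$ elements and $N$-covers $V'\seq V$. Then some
subset of $Y$ with at most two elements $N^7$-covers $V'$.
\end{lemma}

\begin{proof}
Let $G=2N^2$ and $U=12GK$. Note that $U\le h$. For a decomposition $\vec z$,
put $\tilde{\vec z}=(z_{\vec a}+U)_{\vec a\in Y}$ and
\[
F(\vec z)=\Bigl(\sum_{\vec a\in Y}\tilde z_{\vec a}\Bigr)^{N^2}
\prod_{\vec a\in Y}\tilde z_{\vec a}\enspace.
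\]
As a function of $\tilde{\vec z}$, this is monotone and homogeneous of degree
at most $G$. For each $\vec v\in V'$, choose a decomposition
$\vec z^{\vec v}$ that maximizes $F$. Replacing its part outside $Y$ by the
canonical representation over $\{(1,\vec a):\vec a\in X\setminus Y\}$ does
not change $F$. By Lemma~\ref{lem:canonical}, we may therefore assume that
$\vec z^{\vec v}$ has at most $N+\sigma\le2N$ non-zero components.

\begin{description}
\item[Claim 1:]
For each $\vec v\in V'$, there is $\vec a(\vec v)\in Y$ with
$\tilde z^{\vec v}_{\vec a(\vec v)}\ge h/(2N^2)$.
\item[Claim 2:]
Among any three distinct members of $V'$, there are two, $\vec v\ne\vec v'$,
with $\tilde{\vec z}^{\vec v'}\le8G\,\tilde{\vec z}^{\vec v}$.

\item[Proof of Claim 1:]
Since $Y$ $N$-covers $\vec v$, the maximum of $F$ is at least $(h/N)^{N^2}$.
The product over $Y$ is at most $(2h)^N\le2^{N^2}$, because
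$\log(2h)\le\log^2\Delta\le N$. So the components of
$\tilde{\vec z}^{\vec v}$ sum to at least $h/(2N)$, and there are at most $N$
of them.

\item[Proof of Claim 2:]
Let $\vec z^0,\vec z^1,\vec z^2$ be the three chosen decompositions. For each
$\vec n=(n_0,n_1,n_2)\in\N^3$ with $n_0+n_1+n_2=K$, let
\[
\vec y(\vec n)=\sum_{i=0}^2\Bigl\lfloor\frac{n_i}{2GK}\,\vec z^i\Bigr\rfloor
\qquad\mbox{and}\qquad
S(\vec n)=\sum_{\vec a\in X}y(\vec n)_{\vec a}\,(1,\vec a)\in\Z^{m+1}\enspace.
\]
Without the rounding, $S(\vec n)$ would equal $(h,\bar{\vec v})/(2G)$ for a
point $\bar{\vec v}$ in the convex hull of $V$. This hull lies in a cube of
side length $2R$. The rounding lowers the components of $\vec y(\vec n)$ by
at most $6N$ in total. Hence $S$ takes at most
\[
(6N+1)(2R+12NR+1)^m\le7N(15NR)^m<\Delta^{m+1}/2
\]
values, where we used $N^{m+1}\le\Delta^{1/10}$ and $R=O(\Delta\log\Delta)$.
There are $\binom{K+2}2>\Delta^{m+1}/2$ choices of $\vec n$. So
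$S(\vec n)=S(\vec n')$ for some $\vec n\ne\vec n'$.

The components of $\vec n'-\vec n$ sum to $0$. After exchanging $\vec n$ and
$\vec n'$ if necessary, exactly one of them is negative. After renumbering,
$n'_0<n_0$ and $n'_1-n_1\ge n'_2-n_2\ge0$. Put
$\alpha_i=(n'_i-n_i)/(2GK)$ for $i=1,2$, and $\gamma=\alpha_1+\alpha_2$. Then
\[
\alpha_1\ge\frac1{2GK},\qquad\alpha_1\ge\frac\gamma2,\qquad
0<\gamma\le\frac1{2G}\enspace.
\]
Consider $\vec z^*=\vec z^0-\vec y(\vec n)+\vec y(\vec n')$. The term with
$i=0$ in $\vec y(\vec n)$ is at most $\vec z^0$, and the other two terms are
at most the corresponding terms of $\vec y(\vec n')$. Thus
$\vec z^*\ge\vec0$. As $S(\vec n)=S(\vec n')$, the vectors $\vec z^*$ and
$\vec z^0$ are decompositions of the same point.

The rounding costs at most $3$ in each component, and
$\alpha_1\tilde z^1_{\vec a}\ge\alpha_1U\ge6$. So, for all $\vec a\in Y$,
\[
\tilde z^*_{\vec a}\ \ge\ (1-\gamma)\tilde z^0_{\vec a}
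+\alpha_1\tilde z^1_{\vec a}+\alpha_2\tilde z^2_{\vec a}-3
\ \ge\ (1-\gamma)\Bigl(\tilde z^0_{\vec a}
+\frac\gamma4\,\tilde z^1_{\vec a}\Bigr)\enspace.
\]
Since $\vec z^0$ maximizes $F$, we obtain for each $\vec a\in Y$
\[
F(\vec z^0)\ \ge\ F(\vec z^*)\ \ge\ (1-\gamma)^G
\Bigl(1+\frac\gamma4\cdot\frac{\tilde z^1_{\vec a}}{\tilde z^0_{\vec a}}\Bigr)
F(\vec z^0)\enspace.
\]
From $G\gamma\le1/2$ we get
$(1-\gamma)^{-G}\le(1-G\gamma)^{-1}\le1+2G\gamma$. Therefore
$\tilde z^1_{\vec a}\le8G\,\tilde z^0_{\vec a}$, as claimed.
\end{description}

For distinct $\vec v',\vec v\in V'$, draw an arc from $\vec v'$ to $\vec v$
if $\tilde{\vec z}^{\vec v'}\le8G\,\tilde{\vec z}^{\vec v}$. Let $I$ be an
independent set as in Theorem~\ref{th:kernel}. By Claim~2, $|I|\le2$. For each
$\vec v\in V'$, there is $\vec v'\in I$ with
$\tilde{\vec z}^{\vec v'}\le(8G)^2\,\tilde{\vec z}^{\vec v}$. Claim~1 now
gives
\[
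z^{\vec v}_{\vec a(\vec v')}\ \ge\ \frac h{2N^2(8G)^2}-U
\ =\ \frac h{512N^6}-\frac{24N^2h}\Delta\ \ge\ \frac h{N^7}\enspace,
\]
because $N\ge1024$ and $24N^9\le\Delta$ for large $\Delta$. So
$\{\vec a(\vec v'):\vec v'\in I\}$ is the required subset.
\end{proof}

We apply this lemma twice: first to find a cover of logarithmic size, and
then to shrink it.

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Let $N=\lceil\log^2\Delta\rceil$. By Lemma~\ref{lem:canonical}, each
$\vec v\in V$ has a decomposition with at most $\sigma\le N$ non-zero
components. So $\vec v$ is $N$-covered by some singleton
$\{\vec p(\vec v)\}$. For distinct $\vec v',\vec v\in V$, draw an arc from
$\vec v'$ to $\vec v$ if $\{\vec p(\vec v')\}$ $N^7$-covers $\vec v$.

Any three vertices $\vec v_0,\vec v_1,\vec v_2$ span an arc. Indeed, apply
Lemma~\ref{lem:shrink} to them with
$Y=\{\vec p(\vec v_0),\vec p(\vec v_1),\vec p(\vec v_2)\}$. After
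renumbering, $\{\vec p(\vec v_0),\vec p(\vec v_1)\}$ $N^7$-covers all three,
and so there is an arc from $\vec v_0$ or $\vec v_1$ to $\vec v_2$.

It follows that any $n\ge3$ vertices span at least
$\binom n3/(n-2)=n(n-1)/6$ arcs. Hence every non-empty set of vertices has a
member which, together with its out-neighbours in the set, makes up at least
one sixth of the set. (For $n\le2$ this is trivial.) Select such a vertex,
delete it and its out-neighbours, and repeat. The process ends after
$O(\log|\Omega|)=O(\log\Delta)$ selections. The vectors $\vec p(\vec v)$ of
the selected vertices form a set of at most $N^7$ elements that $N^7$-covers
$V$. By Lemma~\ref{lem:shrink}, with $N^7$ in place of $N$, at most two of
them $N^{49}$-cover $V$. Finally, $h/N^{49}\ge h/\Delta=K$.
\end{proof}

It remains to move the two frequent summands from one window to another. For
this we use a colouring.

\begin{lemma}\label{lem:colour}
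The points of $\Span Q$ of norm at most $\Delta^{2m+3}$ can be coloured with
at most $\Delta^{9m}$ colours such that
$\Delta\vec x'-(\Delta-1)\vec x\in\Span Q$ whenever $\vec x$ and $\vec x'$
have the same colour.
\end{lemma}

\begin{proof}
We may assume $\vec0\notin Q$. Let $\vec z$ be the canonical representation
of $\vec x$, and let $\hat{\vec z}$ have the components
$\min\{z_{\vec q},\Delta\}$. By Lemma~\ref{lem:canonical}, all vectors below
$\hat{\vec z}$, including $\hat{\vec z}$ itself, are canonical. So each of
them is determined by its sum. These sums lie in
$\{0,\ldots,\sigma\Delta^2\}^m$, a set of at most $\Delta^{3m}$ points. This
has two consequences. First, there are at most $\Delta^{3m}$ possibilities
for $\hat{\vec z}$. Second, if $j$ components of $\hat{\vec z}$ equal
$\Delta$, then $(\Delta+1)^j\le\Delta^{3m}$, so $j\le3m$.

The colour of $\vec x$ consists of $\hat{\vec z}$ and the numbers
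$\lfloor\log_{1+1/\Delta}z_{\vec q}\rfloor$ for these $j$ components. Since
$z_{\vec q}\le\|\vec x\|$, each of these numbers takes
$O(\Delta\log\Delta)\le\Delta^2$ values. So there are at most $\Delta^{9m}$
colours.

Let $\vec x'$ have the same colour and the canonical representation
$\vec z'$. Then $z'_{\vec q}=z_{\vec q}$ if $z_{\vec q}<\Delta$, and
$z'_{\vec q}\ge z_{\vec q}/(1+1/\Delta)\ge(1-1/\Delta)z_{\vec q}$ otherwise.
Hence $\Delta\vec z'-(\Delta-1)\vec z\in\N^Q$.
\end{proof}

We can now prove Theorem~\ref{th:patterns}. Let
$\vec b\in\{0,\ldots,\Delta^{2m+3}\}^m$, and write $\vec b=h\vec b_0+\vec r$
with $\vec r\in\{0,\ldots,h-1\}^m$. If $X_Q(\vec b)$ is empty, the
\emph{$Q$-code} of $\vec b$ is a special symbol. Otherwise,
Lemma~\ref{lem:split} shows that Lemma~\ref{lem:two} applies to
$X=X_Q(\vec b_0)$ and $V=\vec r+X_Q(\vec b)$. Choose $\vec a_1,\vec a_2$ as
in that lemma, and put $\vec x_j=\vec b_0+\vec a_j$ for $j=1,2$. These points
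lie in $\Span Q$ and have norm at most
$\Delta^{2m+3}/h+R\le\Delta^{2m+3}$. Adding $\vec b_0$ to each of the $h$
summands in Lemma~\ref{lem:two}, we see that
\begin{equation}\label{eq:two}
\forall\vec w\in X_Q(\vec b),\ \exists j\in\{1,2\}:\quad
\vec b+\vec w-K\vec x_j\in\Span Q\enspace.
\end{equation}
The $Q$-code of $\vec b$ consists of $\vec a_1$, $\vec a_2$ and the colours of
$\vec x_1$ and $\vec x_2$. There are at most
$1+|\Omega|^2\Delta^{18m}\le1+\Delta^{22m}$ codes.

Suppose that $\vec b'=h\vec b'_0+\vec r$ has the same remainder and the same
$Q$-code as $\vec b$. We claim that $X_Q(\vec b')=X_Q(\vec b)$. This is clear
for the special symbol. Otherwise, $\vec x'_j=\vec b'_0+\vec a_j$ has the
same colour as $\vec x_j$, and
$\vec b'-\vec b=\Delta K(\vec x'_j-\vec x_j)$ for both values of $j$. For
$\vec w\in X_Q(\vec b)$ and $j$ as in~(\ref{eq:two}),
Lemma~\ref{lem:colour} yields
\[
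\vec b'+\vec w=(\vec b+\vec w-K\vec x_j)
+K\bigl(\Delta\vec x'_j-(\Delta-1)\vec x_j\bigr)\in\Span Q\enspace.
\]
Thus $X_Q(\vec b)\seq X_Q(\vec b')$, and equality follows by symmetry.

The same argument applies to $P$. Hence the pair $(X_P(\vec b),X_Q(\vec b))$
is determined by the two codes and the common remainder $\vec r$. As
$h\le2\Delta^{(m+3)/2}$, the number of pairs is at most
\[
h^m\,(1+\Delta^{22m})^2\le\Delta^{m^2/2+O(m)}\enspace.
\]
This proves the theorem.\qed

\section{Open Problems}\label{sec:open}

Our upper and lower bounds on the exponent differ by a term linear in $m$,
whose constant we have not optimized. They therefore say little about the
exact exponent in small dimensions such as $2$ or $3$. It is also open whether
the exponent $m^2/2+O(m)$ can be reached when the first linear set is replaced
by the integer points of an arbitrary convex set, as in~\cite{BERW25}. Our
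algorithm uses Lemma~\ref{lem:split} for both sets and does not cover that
case.

\end{document}
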